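\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Theorem}[Proposition]{Theorem}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\Var{\operatorname{Var}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{A short proof of the central limit theorem\\ for entropic transportation costs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of the theorem of del Barrio, Gonz\'alez-Sanz, Loubes and Niles-Weed that the empirical entropic transportation cost between subgaussian measures is asymptotically normal around the population cost. One pointwise inequality and two moment bounds for the optimal density show that the cost equals a sample mean, up to an error of order $n^{-\gamma}$ in $L_1$ with $\gamma>1/2$. The proof uses no empirical process theory, no regularity of the potentials and no consistency result for them. An example shows that $\gamma=1$ is impossible in general.
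\end{abstract}

\section{Introduction}

An entropy penalty makes optimal transport fast to compute \cite{Cut} and makes its value estimable at the parametric rate in every dimension \cite{Gen,MN}. For probabilities $P,Q$ on $\R^d$ with finite second moments and $\epsilon>0$, the penalized cost is
\begin{equation}\label{primal}
S_\epsilon(P,Q)=\min_{\pi\in\Pi(P,Q)}\int \tfrac12\|x-y\|^2\,d\pi(x,y)+\epsilon H(\pi\,|\,P\otimes Q),
\end{equation}
where $\Pi(P,Q)$ is the set of couplings and $H$ is the relative entropy.

Inference on $S_\epsilon(P,Q)$ rests on the limit law of its plug-in estimator. For subgaussian measures, Mena and Niles-Weed \cite{MN} proved that this estimator is asymptotically normal around its expectation. Del Barrio, Gonz\'alez-Sanz, Loubes and Niles-Weed \cite[Theorem 3.6]{dB} then showed that the bias is negligible, and obtained
\begin{equation}\label{clt}
\sqrt n\,\big(S_\epsilon(P_n,Q)-S_\epsilon(P,Q)\big)\xrightarrow{w}N\big(0,\Var_P(f_\epsilon)\big)
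\end{equation}
together with its two-sample version. Here $P_n$ is the empirical measure and $f_\epsilon$ is an optimal potential. Goldfeld, Kato, Rioux and Sadhu \cite{GKRS} gave a second proof by the functional delta method, which also covers the bootstrap and dependent data. Both proofs bound the derivatives of the potentials up to an order above $d/2$, control the empirical process over a class of smooth functions of polynomial growth, and use the convergence of the potentials under perturbation of the marginals.

For bounded costs, empirical processes can be avoided. Rigollet and Stromme \cite{RS} observed that the gradient of the empirical dual objective at the population potentials consists of centered sample means, and combined this with strong concavity. Central limit theorems in this spirit are proved in \cite{GH,GNS}. These arguments use uniform bounds on the potentials and a finite variance for the optimal density. Neither is available for subgaussian measures (see Section~\ref{sec:rates}), and unbounded costs are left open in \cite{GH}.

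In this paper we prove \eqref{clt} and its two-sample version for all subgaussian $P$ and $Q$, directly from the expansion
\begin{equation}\label{expansion}
\E\Big|S_\epsilon(P_n,Q_m)-\int f_\epsilon\,dP_n-\int g_\epsilon\,dQ_m\Big|\le C\min\{n,m\}^{-\gamma},\qquad \gamma>\tfrac12 .
\end{equation}
The idea is as follows. On the sample, the population density $\xi$ has nearly the right marginals. Double centering produces a correction $z$, made of sample means, such that $\xi-z$ has exactly the right marginals. A pointwise inequality then bounds the remainder in \eqref{expansion} in terms of $|z|^{1+\alpha}\xi^{-\alpha}$. Since $z$ is almost of order $n^{-1/2}$, any $\alpha>0$ is enough. So in place of uniform bounds we need only one small negative moment of $\xi$ and its moments of order below $2$. Both follow from a four-point identity. Apart from textbook facts, we quote just two results: the existence of potentials and the von Bahr--Esseen inequality.

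Several ingredients come from earlier work. Testing the population density against the empirical marginal constraints is the idea of \cite{RS}, developed in \cite{Str,GNS}. The four-point identity is the cyclical invariance of \cite{BGN}. Lemma~\ref{lem:moments}(ii) adapts to unbounded supports Stromme's estimate of the density through the masses of small balls \cite{Str}. Double centering is the usual Hoeffding projection. What we add is the remainder inequality of Lemma~\ref{lem:remainder} and the negative moment bound of Lemma~\ref{lem:moments}(i), which together replace strong concavity. To our knowledge, the rate in \eqref{expansion} is also new; the bias bound in \cite{dB} is $o(n^{-1/2})$.

Section~\ref{sec:prelim} states the background, and Section~\ref{sec:clt} contains the whole proof. Section~\ref{sec:rates} is a complement. It recovers the $n^{-1}$ bias bound for compact supports and shows that this bound can fail for subgaussian measures, which answers a question in \cite[Remark 3.5]{dB}. The H\"older-norm rates for potentials and the bounds for Sinkhorn divergences in \cite{dB} play no role in \eqref{clt}, and we do not revisit them.

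\section{Preliminaries on entropic transportation costs}\label{sec:prelim}

A probability $P$ is \emph{subgaussian} if $\int e^{t\|x\|^2}dP<\infty$ for some $t>0$. Equivalently, it is $\sigma^2$-subgaussian in the sense of \cite{dB,MN} for some $\sigma$. The dilation $x\mapsto x/\sqrt\epsilon$ preserves this property and turns $S_\epsilon$ into $\epsilon S_1$. We therefore work with $S=S_1$. If $(f,g)$ are potentials for the dilated measures, those for $S_\epsilon(P,Q)$ are $f_\epsilon=\epsilon f(\cdot/\sqrt\epsilon)$ and $g_\epsilon=\epsilon g(\cdot/\sqrt\epsilon)$.

The first result we quote is the classical description of the minimizer; see \cite{Csi} and \cite[Theorem 4.2]{Nutz}. If $\mu$ and $\nu$ have finite second moments, the problem defining $S(\mu,\nu)$ has a unique minimizer $\pi$. Its density with respect to $\mu\otimes\nu$ has the form
\[
\xi(x,y)=e^{f(x)+g(y)-\frac12\|x-y\|^2},
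\]
with real-valued \emph{potentials} $f\in L_1(\mu)$ and $g\in L_1(\nu)$, unique almost everywhere up to an additive constant. It follows that $S(\mu,\nu)=\int f\,d\mu+\int g\,d\nu$ and that, for almost all $x$ and $y$,
\begin{equation}\label{marg}
\int\xi(x,y')\,d\nu(y')=\int\xi(x',y)\,d\mu(x')=1 .
\end{equation}
Expanding the squares gives the four-point identity
\begin{equation}\label{four}
\xi(x,y)\,\xi(x',y')\,e^{-(x-x')\cdot(y-y')}=\xi(x,y')\,\xi(x',y).
\end{equation}
Integrating it against $d\mu(x')\,d\nu(y')$ and using \eqref{marg}, we get
\begin{equation}\label{inverse}
\xi(x,y)\int e^{-(x-x')\cdot(y-y')}\,d\pi(x',y')=1 .
\end{equation}

The second result is the inequality of von Bahr and Esseen \cite[Theorem 2]{vBE}: if $Z_1,\dots,Z_k$ are i.i.d.\ and centered, then
\begin{equation}\label{vbe}
\E\Big|\frac1k\sum_{i=1}^kZ_i\Big|^p\le 2k^{1-p}\,\E|Z_1|^p,\qquad 1\le p\le2 .
\end{equation}

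From now on, $P$ and $Q$ are subgaussian, and $P_n$ and $Q_m$ are the empirical measures of independent i.i.d.\ samples $X_1,\dots,X_n\sim P$ and $Y_1,\dots,Y_m\sim Q$. We allow $m=\infty$, with $Q_\infty=Q$, so that the one-sample case needs no separate argument. Constants $C$ do not depend on $n$ or $m$.

\section{The central limit theorem for subgaussian probability measures}\label{sec:clt}

We begin with the moments of the optimal density. The first bound is linear in the marginals, which will let us apply it to empirical measures too.

\begin{Lemma}\label{lem:moments}
Let $0<t\le1$, suppose that $M=\int e^{t\|x\|^2}d(\mu+\nu)<\infty$, and let $\xi$ be the optimal density for $(\mu,\nu)$. Then
\[
\text{\rm(i)}\ \int\xi^{-t/7}\,d(\mu\otimes\nu)\le M,\qquad\quad
\text{\rm(ii)}\ \int\xi^{p}\,d(\mu\otimes\nu)<\infty\ \text{ for }1\le p<2 .
\]
\end{Lemma}

\begin{proof}
(i) Let $(X,Y')$ and $(X',Y)$ be independent with law $\pi$. Then $(X,Y)$ and $(X',Y')$ each have law $\mu\otimes\nu$. By \eqref{four},
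\[
\frac1{\xi(X,Y)}\le e^{\|X\|^2}\cdot e^{\|X'\|^2}\cdot e^{\|Y\|^2}\cdot e^{\|Y'\|^2}\cdot\xi(X',Y')\cdot\frac1{\xi(X,Y')}\cdot\frac1{\xi(X',Y)} .
\]
The last three factors have mean $1$. Hence each of the seven factors $W$ satisfies $\E W^t\le M$, and H\"older's inequality gives (i).

(ii) Partition $\R^{2d}$ into the unit cubes $A$ of the integer grid. Restricting the integral in \eqref{inverse} to $A$ shows that $\xi\,\pi(A)\le e^d$ almost everywhere on $A$. Thus
\[
\int\xi^p\,d(\mu\otimes\nu)=\sum_A\int_A\xi^{p-1}\,d\pi\le e^d\sum_A\pi(A)^{2-p}.
\]
The series converges, because $\int e^{t(\|x\|^2+\|y\|^2)/2}d\pi\le M$ and hence $\pi(A)\le Me^{-t\operatorname{dist}(0,A)^2/2}$.
\end{proof}

Let $f,g,\xi$ be the potentials and density for $(P,Q)$, and let $\hat f,\hat g,\hat\xi$ be those for $(P_n,Q_m)$.\footnote{These are measurable in the sample. Normalized to have sum zero, the vector $(\hat f(X_i))_i$ is the unique maximizer of the concave semi-dual objective, which depends continuously on the sample, and it determines $\hat g$ through \eqref{marg}.} For a possibly random function $\phi(x,y)$, write
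\[
\av{\phi}=\int\phi\,d(P_n\otimes Q_m),\qquad \|\phi\|_r=\big(\E\av{|\phi|^r}\big)^{1/r}.
\]
This is the $L_r$ norm of a probability measure, and for nonrandom $\phi$ it is the norm of $L_r(P\otimes Q)$. Put
\[
h(x,y)=\log\frac{\hat\xi(x,y)}{\xi(x,y)}=(\hat f-f)(x)+(\hat g-g)(y).
\]
The remainder we have to bound is
\[
R=S(P_n,Q_m)-\int f\,dP_n-\int g\,dQ_m=\av{h}.
\]
Fix $t\in(0,1]$ with $M=\int e^{t\|x\|^2}d(P+Q)<\infty$, and set $\alpha=t/35$ and $p=2-\alpha$. Lemma~\ref{lem:moments}(i), applied to $(P,Q)$ and to $(P_n,Q_m)$, gives $\E\av{\xi^{-5\alpha}}\le M$ and $\E\av{\hat\xi^{-5\alpha}}\le M$. Also $\E\av{\xi}=\av{\hat\xi}=1$, and $|\log w|^5\le C(w+w^{-5\alpha})$ for $w>0$. Together with Lemma~\ref{lem:moments}(ii), this yields
\begin{equation}\label{norms}
\|\xi\|_p+\|\xi^{-\alpha}\|_5+\|\log\xi\|_5+\|h\|_5\le C .
\end{equation}
Finally, define the marginals of $\xi$ on the sample and the double centering correction:
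\[
a(x)=\int\xi(x,y)\,dQ_m(y),\qquad b(y)=\int\xi(x,y)\,dP_n(x),\qquad z(x,y)=a(x)+b(y)-\av{\xi}-1 .
\]

\begin{Lemma}\label{lem:remainder}
For every $\beta\in[0,1]$, almost surely,
\[
0\le R-\big(1-\av{\xi}\big)\le\big\langle(1+|h|)\,\xi^{-\beta}\,|z|^{1+\beta}\big\rangle .
\]
\end{Lemma}

\begin{proof}
We have $\int z\,dQ_m(y)=a(x)-1$ and $\int z\,dP_n(x)=b(y)-1$. So $\xi-z$ integrates to $1$ in each variable separately, and so does $\xi e^h=\hat\xi$. Since $h$ is a function of $x$ plus a function of $y$,
\begin{equation}\label{identities}
R=\av{h\,\xi e^h}=\av{h(\xi-z)},\qquad 1-\av{\xi}=\av{\xi(e^h-1)} .
\end{equation}
(For finite $m$ these are finite sums. For $m=\infty$ the integrals converge, since $\E\av{|h|\xi}<\infty$ by \eqref{norms}.) The lower bound now follows from $he^h\ge e^h-1$. For the upper bound, put $s=z/\xi$, so that
\[
R-\big(1-\av{\xi}\big)=\big\langle\xi\,\big[(1-s)h-e^h+1\big]\big\rangle .
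\]
If $|s|\ge1$, the expression in square brackets is at most $|s||h|$, because $h\le e^h-1$. If $|s|<1$, its maximum over $h\in\R$ is $(1-s)\log(1-s)+s\le s^2$. In both cases it is at most $(1+|h|)|s|^{1+\beta}$.
\end{proof}

Taking expectations gives the expansion \eqref{expansion}.

\begin{Proposition}\label{prop:expansion}
Let $N=\min\{n,m\}$ and $\gamma=(1-\alpha^2)/(2-\alpha)$. Then $\gamma>\frac12$ and $\E|R|\le CN^{-\gamma}$. In particular,
\[
0\le\E S(P_n,Q_m)-S(P,Q)\le CN^{-\gamma}.
\]
\end{Proposition}

\begin{proof}
By \eqref{marg}, for almost every fixed $x$ the variable $a(x)-1$ is an average of $m$ centered i.i.d.\ terms, and likewise $b(y)-1$ is an average of $n$ such terms. Given $Q_m$, the variable $\av{\xi}-1$ is the average of the centered i.i.d.\ terms $a(X_i)-1$. Hence \eqref{vbe} gives, with $K=\|\xi-1\|_p^p<\infty$,
\begin{equation}\label{means}
\|a-1\|_p^p\le2Km^{1-p},\qquad\|b-1\|_p^p\le2Kn^{1-p},\qquad\E|\av{\xi}-1|^p\le4K(nm)^{1-p}.
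\end{equation}
(If $m=\infty$, then $a=\av{\xi}=1$.) With $\theta=1-1/p$, it follows that $\|z\|_p\le CN^{-\theta}$ and $\E|\av{\xi}-1|\le CN^{-2\theta}$. Apply Lemma~\ref{lem:remainder} with $\beta=\alpha$, then H\"older's inequality with exponents $5,5,\frac53$. Since $\frac53(1+\alpha)\le p$, we obtain from \eqref{norms}
\[
\E|R|\le\E|\av{\xi}-1|+(1+\|h\|_5)\,\|\xi^{-\alpha}\|_5\,\|z\|_p^{1+\alpha}\le CN^{-(1+\alpha)\theta}.
\]
Here $(1+\alpha)\theta=\gamma$, and $\gamma>\frac12$ because $0<\alpha<\frac12$. Finally, the bias equals $\E R$, and $\E R\ge1-\E\av{\xi}=0$.
\end{proof}

\begin{Theorem}\label{thm:clt}
Let $P,Q$ be subgaussian probabilities on $\R^d$, let $\epsilon>0$, and let $(f_\epsilon,g_\epsilon)$ be potentials for $S_\epsilon(P,Q)$. Then
\[
\sqrt n\,\big(S_\epsilon(P_n,Q)-S_\epsilon(P,Q)\big)\xrightarrow{w}N\big(0,\Var_P(f_\epsilon)\big).
\]
If $n,m\to\infty$ and $\frac n{n+m}\to\lambda\in[0,1]$, then
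\[
\sqrt{\frac{nm}{n+m}}\,\big(S_\epsilon(P_n,Q_m)-S_\epsilon(P,Q)\big)\xrightarrow{w}N\big(0,(1-\lambda)\Var_P(f_\epsilon)+\lambda\Var_Q(g_\epsilon)\big).
\]
\end{Theorem}

\begin{proof}
By scaling, take $\epsilon=1$. The function $f(x)+g(y)=\log\xi(x,y)+\frac12\|x-y\|^2$ is in $L_2(P\otimes Q)$ by \eqref{norms}, so $f\in L_2(P)$ and $g\in L_2(Q)$. By the definition of $R$,
\[
S(P_n,Q_m)-S(P,Q)=\int f\,d(P_n-P)+\int g\,d(Q_m-Q)+R .
\]
The two integrals are independent centered sample means, and the second vanishes when $m=\infty$. Both normalizing factors are at most $\sqrt N$, and $\sqrt N\,\E|R|\to0$ by Proposition~\ref{prop:expansion}. The classical central limit theorem and Slutsky's lemma finish the proof.
\end{proof}

The same identities justify the confidence intervals of \cite{dB}, which use the plug-in variances. Indeed, \eqref{identities} gives
\[
\E\av{\xi h(e^h-1)}=-\E\av{hz}\le\|h\|_5\|z\|_p\to0\qquad\text{as }N\to\infty .
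\]
The integrand on the left is nonnegative. Under the probability measure defining $\|\cdot\|_r$, the variable $\xi>0$ has a fixed law, so $h\to0$ in probability. As $\|h\|_5\le C$, it follows that $\|h\|_2\to0$. Since $\Var_{P_n}(\hat f-f)+\Var_{Q_m}(\hat g-g)\le\av{h^2}$, the law of large numbers shows that $\Var_{P_n}(\hat f)$ and $\Var_{Q_m}(\hat g)$ are consistent for $\Var_P(f)$ and $\Var_Q(g)$.

\section{Convergence rates for the bias}\label{sec:rates}

Suppose first that $P$ and $Q$ are supported in a set of diameter $D$. By \eqref{inverse}, both $\xi$ and $\hat\xi$ lie between $e^{-D^2}$ and $e^{D^2}$, so $|h|\le2D^2$. We may then take $\beta=1$ in Lemma~\ref{lem:remainder} and $p=2$ in \eqref{means}, which gives
\[
\E|R|\le\E|\av{\xi}-1|+(1+2D^2)e^{D^2}\|z\|_2^2\le C/N,
\]
with $C$ depending only on $D$. This recovers the fast rate of \cite{dB,RS}.

For subgaussian measures the fast rate can fail. The example below also shows why we had to work with $p<2$.

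\begin{Proposition}
Let $P=Q=\sum_{k\ge1}p_k\delta_{x_k}$ on $\R$, where $x_k=2^k$ and $p_k$ is proportional to $e^{-x_k^2/6}$. This measure is subgaussian, but $\xi\notin L_2(P\otimes Q)$ and
\[
n\,\big(\E S(P_n,Q)-S(P,Q)\big)\to\infty .
\]
\end{Proposition}

\begin{proof}
We have $\int e^{tx^2}dP<\infty$ for $t<1/6$. Write $\xi_{kl}=\xi(x_k,x_l)$, which is symmetric by uniqueness. By \eqref{marg}, $p_k\xi_{kk}\le1$, and by \eqref{four}, $\xi_{kl}^2=\xi_{kk}\xi_{ll}e^{-(x_k-x_l)^2}$. For $l\ne k$ we have $|x_k^2-x_l^2|\le3(x_k-x_l)^2$, and therefore
\[
p_l\xi_{kl}\le\sqrt{p_l/p_k}\;e^{-(x_k-x_l)^2/2}\le e^{-(x_k-x_l)^2/4}.
\]
The differences $x_l-x_k$, $l\neq k$, are distinct integers of modulus at least $2^{k-1}$. So $\sum_{l\ne k}p_l\xi_{kl}\to0$ as $k\to\infty$, which means that $p_k\xi_{kk}\to1$. Hence $\|\xi\|_2^2\ge\sum_k(p_k\xi_{kk})^2=\infty$.

Now take $m=\infty$. The function $\log b$ is $Q$-integrable, since $\frac1n\sum_i\log\xi(X_i,\cdot)\le\log b\le b$. Integrate the inequality $\hat\xi\log(\hat\xi b/\xi)\ge\hat\xi-\xi/b$ against $P_n\otimes Q$. The right side has integral zero, so
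\[
R\ge-\int\log b\,dQ=\int(b-1-\log b)\,dQ .
\]
For each $k$, the variable $b(x_k)$ is an average of $n$ bounded i.i.d.\ terms with mean $1$ and variance $\tau_k^2=\sum_lp_l\xi_{lk}^2-1$. Thus the nonnegative variable $n\big(b(x_k)-1-\log b(x_k)\big)$ converges in law to $\frac12\tau_k^2\chi_1^2$. By Fatou's lemma,
\[
\liminf_{n\to\infty}n\,\E R\ge\frac12\sum_kp_k\tau_k^2=\frac12\big(\|\xi\|_2^2-1\big)=\infty .\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{vBE} B.~von Bahr and C.-G.~Esseen. Inequalities for the $r$th absolute moment of a sum of random variables, $1\le r\le2$. \emph{Ann. Math. Statist.} 36 (1965), 299--303.

\bibitem{dB} E.~del Barrio, A.~Gonz\'alez-Sanz, J.-M.~Loubes and J.~Niles-Weed. An improved central limit theorem and fast convergence rates for entropic transportation costs. \emph{SIAM J. Math. Data Sci.} 5 (2023). Numbering as in arXiv:2204.09105.

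\bibitem{BGN} E.~Bernton, P.~Ghosal and M.~Nutz. Entropic optimal transport: geometry and large deviations. \emph{Duke Math. J.} 171 (2022).

\bibitem{Csi} I.~Csisz\'ar. $I$-divergence geometry of probability distributions and minimization problems. \emph{Ann. Probab.} 3 (1975), 146--158.

\bibitem{Cut} M.~Cuturi. Sinkhorn distances: lightspeed computation of optimal transport. \emph{NeurIPS}, 2013.

\bibitem{Gen} A.~Genevay, L.~Chizat, F.~Bach, M.~Cuturi and G.~Peyr\'e. Sample complexity of Sinkhorn divergences. \emph{AISTATS}, 2019.

\bibitem{GKRS} Z.~Goldfeld, K.~Kato, G.~Rioux and R.~Sadhu. Statistical inference with regularized optimal transport. arXiv:2205.04283, 2022.

\bibitem{GH} A.~Gonz\'alez-Sanz and S.~Hundrieser. Weak limits for empirical entropic optimal transport: beyond smooth costs. arXiv:2305.09745, 2023.

\bibitem{GNS} A.~Gonz\'alez-Sanz, M.~Nutz and A.~J.~Stromme. Finite-sample bounds for regularized optimal transport. arXiv:2606.25947, 2026.

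\bibitem{MN} G.~Mena and J.~Niles-Weed. Statistical bounds for entropic optimal transport: sample complexity and the central limit theorem. \emph{NeurIPS}, 2019.

\bibitem{Nutz} M.~Nutz. \emph{Introduction to Entropic Optimal Transport}. Lecture notes, Columbia University, 2021.

\bibitem{RS} P.~Rigollet and A.~J.~Stromme. On the sample complexity of entropic optimal transport. \emph{Ann. Statist.} 53 (2025). arXiv:2206.13472.

\bibitem{Str} A.~J.~Stromme. Minimum intrinsic dimension scaling for entropic optimal transport. arXiv:2306.03398, 2023.

\end{thebibliography}

\end{document}
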